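\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{{\cal A}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\H{{\cal H}}
\def\R{{\mathbb R}}
\def\MI{{\mathsf I}}
\def\Om{\Omega}
\def\om{\omega}
\def\phi{\varphi}
\def\e{\varepsilon}
\def\lan{\langle}
\def\ran{\rangle}
\def\Ad{{\mathrm{Ad}}\,}
\def\id{{\mathrm{id}}}
\def\Diff{{\mathrm{Diff}}}
\def\Vir{{\mathrm{Vir}}}
\def\Mob{{\textsf{M\"ob}}}
\def\inc{{\mathrm{in}}}
\def\out{{\mathrm{out}}}
\def\ceff{c_{\mathrm{eff}}}

\title{\huge On entanglement and energy transmission across conformal interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
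We construct solitons associated with a conformal interface between
two-dimensional conformal nets, and we use them to bound the growth of
relative entropy on one side of the interface by the reflected energy.
This proves the inequality $c_{LR}\leq\ceff$ conjectured by Karch,
Kusuki, Ooguri, Sun and Wang. The nets need not be rational.
\end{abstract}

\section{Introduction}

Let $\F_1$ and $\F_2$ be two-dimensional conformal nets with central
charges $c_1,c_2$, joined along a timelike line by a conformal
interface (cf. \S\ref{2d} and Def. \ref{interface}). Two numbers
measure how transparent the interface is. The first, $c_{LR}$, is the
coefficient of the two-point function of the stress-energy tensors on
opposite sides, and it governs the transmission of energy (cf.
\cite{QRW}, \cite{MPR}). The second is the effective central charge
$\ceff$, which governs entanglement in the ground state. A segment of
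length $\ell$ on side $i$ with one end at the interface has entropy
$\frac{c_i+\ceff}{6}\ln\ell$ to leading order (cf. \cite{Pe},
\cite{K1}). One can also define $\ceff$ through the entanglement between
the two sides (cf. \cite{SS}): the mutual information of the segment and
its mirror image grows like $\frac{\ceff}{3}\ln\ell$.

The number $\ceff$ is known in few cases, and even for free fields it
involves dilogarithms (cf. \cite{SS}, \cite{EP}). Karch, Kusuki, Ooguri,
Sun and Wang conjectured in \cite{K2} that every interface satisfies
\begin{equation}\label{conj}
0\leq c_{LR}\leq \ceff\leq \min(c_1,c_2).
\end{equation}
There are general physical arguments for the two outer inequalities (cf.
\cite{MPR}, \cite{K1}). The middle one says that an interface cannot
transmit energy better than it transmits information. It was checked in
\cite{K2} in holographic models, in perturbation theory and in solvable
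examples. We know of no earlier general argument for it, and our purpose
is to give a proof.

The incoming and the outgoing chiral observables act on the Hilbert
space of the interface as solitons, that is, as representations of a net
on the real line. In Xu's work on affine orbifolds \cite{X1}, which
follows \cite{DX}, new solitons are made by a change of variable that
squeezes the line into part of the circle, and this map is written down
only on a subalgebra where it can be controlled (cf. also \cite{LX1}).
Similarly, we squeeze the line into a half-line, and we do
so only for the outgoing Virasoro subnet. The incoming energy of the
resulting state is then proportional to the reflected part
$c_i-c_{LR}$ of the central charge, rather than to $c_i$. To pass from
energy to entropy we use the principle, due to \cite{BC}, \cite{Wa} and
\cite{CF}, that the variation of relative entropy is bounded by the
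energy of any extension of the state. We need a local form of it, which
we obtain by the method of \cite{FH}. No entropy is computed explicitly,
and no replicas are used.

Our main result, Th. \ref{main}, is an inequality which holds at every
scale and needs no finiteness assumption. In Cor. \ref{onesided} we
deduce $c_{LR}\leq\ceff$ on each side whenever the entropy defining
$\ceff$ is finite. In Cor. \ref{twosided} we deduce it for the
definition by mutual information whenever the boundary entropy is
finite. In this generality $\ceff$ is defined as a lower limit. We do
not show that its several definitions agree; the inequality is proved
for each of them. For rational nets we show that the entropy is always
finite and that the limit exists, and for interfaces of finite index we
obtain the whole of (\ref{conj}) in Th. \ref{chain}.

In \S2 we collect what we need about relative entropy and nets. In \S3
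we construct the solitons and prove the main result. In \S4 we treat
rational nets and give examples, which show that the inequality is
sharp.

\section{Relative entropy and conformal nets}

This section fixes notation and states the results which we quote. Inner
products are linear in the second variable.

\subsection{Relative entropy}

We write $S(\psi,\phi)$ for Araki's relative entropy. If $\psi$ is a
normal state on $M_1\otimes M_2$ with restrictions $\psi_1,\psi_2$, its
mutual information is $\MI(M_1:M_2):=S(\psi,\psi_1\otimes\psi_2)$. The
following facts are in Chapter 5 of \cite{OP}.

\begin{theorem}\label{ent}
(1) Relative entropy decreases under normal unital completely positive
maps, and in particular under restriction. It is continuous along
increasing sequences of von Neumann subalgebras.

(2) If $E:M\to N$ is a faithful normal conditional expectation, then
$S(\psi,\phi\circ E)=S(\psi|_N,\phi)+S(\psi,\psi\circ E)$. If
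$\lambda E-\id$ is positive, the last term lies in $[0,\ln\lambda]$.

(3) $S(\psi,\phi_1\otimes\phi_2)=\MI(M_1:M_2)+S(\psi_1,\phi_1)
+S(\psi_2,\phi_2)$.
\end{theorem}

Applying (3) in two ways to $S(\psi,\psi_1\otimes\psi_2\otimes\psi_3)$
we get
\begin{equation}\label{three}
\MI(M_1\otimes M_2:M_3)+\MI(M_1:M_2)=\MI(M_1:M_2\otimes M_3)+\MI(M_2:M_3).
\end{equation}

Let $M$ have a cyclic and separating unit vector $\Om_0$, with vector
state $\phi$. For a faithful normal positive functional $\chi$, let
$\Delta_\chi$ be the relative modular operator, whose quadratic form is
the closure of $X\Om_0\mapsto\chi(XX^*)$. We call $\chi$
\emph{comparable} to $\phi$ if $\lambda^{-1}\phi\leq\chi\leq\lambda\phi$
for some $\lambda$. Parts (1) and (2) below are from \cite{Ar}, and (3)
is from \cite{Pz}; see also Chapter 12 of \cite{OP}.

\begin{theorem}\label{pert}
(1) For $q=q^*\in M$ there is a unique faithful normal positive
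functional $\phi^q$ with $\ln\Delta_{\phi^q}=\ln\Delta_\phi+q$. The
number $\phi^q(1)$ is continuous along bounded strongly convergent
sequences.

(2) Every functional comparable to $\phi$ is of the form $\phi^q$. If
$q$ is entire for the modular group, then $\phi^q$ is comparable to
$\phi$.

(3) $S(\psi,\phi)=\sup_q\{\psi(q)-\ln\phi^q(1)\}$ for every normal state
$\psi$.
\end{theorem}

Smoothing $q$ by Gaussians along the modular group, we see that in (3)
it is enough to use those $q$ for which $\phi^q$ is comparable to
$\phi$.

\subsection{Nets on $S^1$ and solitons}

We identify $S^1$ with $\R\cup\{\infty\}$, and $\Mob$ denotes the
universal cover of the M\"obius group. For irreducible local conformal
nets on $S^1$ and complete rationality we follow \cite{KLM} and \S2 of
\cite{X1}. Such a net $\A$ has the Reeh--Schlieder property and
satisfies Haag duality. It is split by \cite{MTW}, so its local algebras
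are hyperfinite factors. A \emph{soliton} of $\A$ will mean a compatible
family of normal representations of the algebras $\A(I)$, where $I$ runs
over the bounded open intervals of $\R$.

We write $J<I$ if $\sup J<\inf I$. For $J=(a,b)<I=(x,d)$ put
\[
s(I,J):=\frac{(b-a)(d-x)}{(x-b)(d-a)}\in(0,\infty).
\]
This cross ratio determines the pair up to M\"obius transformations, and
it increases with $I$ and with $J$. Let $\MI_\A(s)$ be the mutual
information of $\A(I)$ and $\A(J)$ in the vacuum when $s(I,J)=s$. The
next statement follows from Th. 1.1 and Th. 1.2 of \cite{X3}; earlier
cases are in \cite{LX2} and \cite{X2}. It is used only in \S4.

\begin{theorem}\label{xu}
$\MI_\A(s)$ is finite for every conformal net $\A$. If $\A$ is
completely rational with central charge $c$, then
$\MI_\A(s)=\frac c6\ln s+O(1)$ as $s\to\infty$.
\end{theorem}

\subsection{Nets in two dimensions}\label{2d}

We use light-ray coordinates $u,v$, so that $(u+v)/2$ is time and
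$(u-v)/2$ is position. A double cone is a product $O=I\times J$ of
bounded open intervals. A \emph{two-dimensional conformal net} (cf.
\cite{KL}) is an isotone and local family of von Neumann algebras
$\F(O)$ on a Hilbert space $\H_0$ with the following properties.

\begin{itemize}
\item[{\bf A.}] {\it Conformal covariance}. There are commuting
projective positive energy representations $U_\pm$ of the universal
cover of $\Diff(S^1)$, with stress-energy tensors $T_\pm$ and central
charges $c_\pm>0$. The map $\Ad U_+(g)U_-(g')$ carries $\F(I\times J)$
onto $\F(gI\times g'J)$ if $g,g'$ are joined to the identity by paths
which keep $\bar I,\bar J$ inside $\R$.
\item[{\bf B.}] {\it Local implementation}. If $g$ is supported in $I$,
then $U_+(g)\in\F(I\times J)$. If $g$ is supported in an interval of
$S^1$ disjoint from $I$, then $U_+(g)$ commutes with $\F(I\times J)$.
The same holds for $U_-$ and $J$.
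\item[{\bf C.}] {\it Vacuum}. There is a unit vector $\Om_0$, invariant
under both copies of $\Mob$, which is cyclic and separating for each
$\F(O)$. Its state is denoted by $\om_0$.
\end{itemize}

Let $\D$ be the space of smooth vectors for $L_0^++L_0^-$. We write a
vector field $f(u)\partial_u$ simply as $f$. For $T=T_\pm$ and real
smooth vector fields $f$ on $S^1$ we use the following standard facts
(cf. \cite{GW}, \cite{CW}, \cite{FH}). The operator $T(f)$ generates the
flow of $f$, has zero vacuum expectation, is essentially self-adjoint on
$\D$, and is bounded relative to $L_0$. Each $U(g)$ preserves $\D$. For
$\xi\in\D$ the numbers $\lan\xi,L_n\xi\ran$ decay rapidly, so
$\lan\xi,T(f)\xi\ran$ is continuous in $f$ for uniform convergence on
$S^1$. Finally, if $u$ is any projective coordinate and $\sigma$ is a
compactly supported diffeomorphism of the $u$-line, then
\begin{equation}\label{schw}
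U(\sigma)T(f)U(\sigma)^*=T(\sigma_*f)+\frac{c}{12\pi}\int f\,\frac{G''}{G}\,du,
\qquad G:=(\sigma')^{-1/2}.
\end{equation}
Here $-2G''/G$ is the Schwarzian derivative of $\sigma$.

By the Bisognano--Wichmann property \cite{BGL}, the modular operator of
$(\F(I\times J),\Om_0)$ satisfies on $\D$
\begin{equation}\label{bw}
-\ln\Delta_{I\times J}=2\pi T_+(k_I)+2\pi T_-(k_J),\qquad
k_{(x,d)}(u):=\frac{(u-x)(d-u)}{d-x}.
\end{equation}

Let $\Vir_\pm(I)$ be generated by the $U_\pm(g)$ with $g$ supported in
$I$. A \emph{chiral subnet} $\A_+$ is a family of algebras with
$\Vir_+(I)\subset\A_+(I)\subset\bigcap_J\F(I\times J)$ which commutes
with $U_-$ and defines, together with $U_+$, a conformal net on
$\H_+:=\overline{\A_+(I)\Om_0}$. Chiral subnets $\A_-$ are defined in
the same way. The basic examples are $\Vir_\pm$. We put
$\nu_\pm:=L^\pm_{-2}\Om_0$, so that $\|\nu_\pm\|^2=c_\pm/2$.

\subsection{Restriction to a half-plane}

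The double cones whose closure lies in the half-plane $v<u$ are the
$I\times J$ with $J<I$. The following definition is modelled on
\cite{LR}.

\begin{definition}\label{half}
A half-plane representation of $\F$ consists of a compatible family
$\pi$ of unital normal representations of the algebras $\F(I\times J)$,
$J<I$, on a Hilbert space $\H$, a unitary representation $V$ of $\Mob$
on $\H$, and a $V$-invariant unit vector $\Om$, such that
\[
V(g)\pi(X)V(g)^*=\pi\big(\Ad U_+(g)U_-(g)(X)\big),\quad X\in\F(I\times J),
\]
whenever $g$ is joined to the identity by a path which keeps
$\bar I\cup\bar J$ inside $\R$. We put $\om(X):=\lan\Om,\pi(X)\Om\ran$.
\end{definition}

We do not require that energy be reflected at the line $u=v$. Thus the
definition describes what is seen from one side of an interface.

Let $D(I\times J)$ be the relative entropy $S(\om,\om_0)$ on
$\F(I\times J)$. Both states are M\"obius invariant, and the M\"obius
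transformations which keep a given compact interval inside $\R$ form a
connected set. Hence $D(I\times J)$ depends only on $s=s(I,J)$, and we
denote it by $D(s)$. By (1) of Th. \ref{ent} it is nondecreasing. We say
that $\pi$ has \emph{finite entropy} if $D(s)<\infty$ for some $s$.

\section{Solitons associated with an interface}

Throughout this section $(\pi,V,\Om)$ is a half-plane representation of
$\F$.

\subsection{Incoming and outgoing solitons}

Let $\A_\pm$ be chiral subnets. For $X\in\A_+(I)$, the operator $\pi(X)$
does not depend on the interval $J<I$ used to define it, since any two
such intervals lie in a third. This gives a soliton $\pi_+$ of $\A_+$,
which we call incoming. In the same way we get the outgoing soliton
$\pi_-$ of $\A_-$.

\begin{lemma}\label{vac}
We have $\om=\om_0$ on $\A_\pm(I)$. There are isometries
$W_\pm:\H_\pm\to\H$ such that $W_\pm\Om_0=\Om$,
$\pi_\pm(X)W_\pm=W_\pm X$ and $V(g)W_\pm=W_\pm U_\pm(g)$ for all
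$g\in\Mob$.
\end{lemma}

\begin{proof}
We argue as in \cite{Ro}. Let $X_\lambda$ be the image of $X\in\A_+(I)$
under dilation by $\lambda$. As $\lambda\to0$, the vector
$X_\lambda\Om_0$ tends weakly to $\om_0(X)\Om_0$. The $X_\lambda$ are
bounded and stay in one local algebra, for which $\Om_0$ is separating,
so $X_\lambda\to\om_0(X)1$ $\sigma$-weakly. By invariance and normality,
$\om(X)=\om(X_\lambda)\to\om_0(X)$.

Hence $W_+X\Om_0:=\pi_+(X)\Om$ defines an isometry. For fixed $I$ and
$g$ near the identity, covariance gives $V(g)W_+=W_+U_+(g)$ on the dense
subspace $\A_+(I)\Om_0$. Such $g$ generate $\Mob$. The outgoing case is
the same.
\end{proof}

Put $\nu_\inc:=W_+\nu_+$ and $\nu_\out:=W_-\nu_-$. For $f$ of compact
support in $\R$, let $T_\inc(f)$ and $T_\out(f)$ be the images of
$T_+(f)$ and $T_-(f)$ under $\pi_+$ and $\pi_-$. We call
\[
r:=2\lan\nu_\out,\nu_\inc\ran
\]
the \emph{reflected central charge}. Clearly $|r|\leq\sqrt{c_+c_-}$.

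Take $\A_\pm=\Vir_\pm$. The contraction $W_-^*W_+$ intertwines the
M\"obius actions, and $\nu_-$ spans the weight two subspace of $\H_-$.
So $W_-^*W_+\nu_+=(r/c_-)\nu_-$. The vector $T_\pm(f)\Om_0$ is a series
in the vectors $L_{-1}^n\nu_\pm$ whose coefficients depend only on $f$.
Therefore
\begin{equation}\label{refl}
W_-^*T_\inc(f)\Om=\frac{r}{c_-}\,T_-(f)\Om_0 .
\end{equation}
In particular $r$ replaces the central charge in the two-point function
of $T_\out$ and $T_\inc$.

As usual we describe an interface by folding the second theory onto the
half-plane of the first.

\begin{definition}\label{interface}
Let $\F_i$, $i=1,2$, have $c_+=c_-=c_i$. A conformal interface is a
half-plane representation of $\F_1\otimes\F_2$ such that
\begin{equation}\label{cons}
\nu^1_\inc+\nu^2_\inc=\nu^1_\out+\nu^2_\out ,
\end{equation}
where the index $i$ refers to the restriction to $\F_i$. We put
$c_{LR}:=2\lan\nu^2_\out,\nu^1_\inc\ran$.
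\end{definition}

Equation (\ref{cons}) is the conservation of energy,
$T^1_\inc+T^2_\inc=T^1_\out+T^2_\out$, applied to $\Om$. By Lemma
\ref{vac} for $\Vir^1_\pm\otimes\Vir^2_\pm$, the two vectors on each
side of (\ref{cons}) are orthogonal. Pairing (\ref{cons}) with
$\nu^1_\inc$ and with $\nu^2_\out$, we find the reflected central
charges of the two sides:
\begin{equation}\label{ri}
r_i=c_i-c_{LR},\qquad i=1,2.
\end{equation}
The reflected central charge of $\F_1\otimes\F_2$ itself is $c_1+c_2$.

\subsection{The effective central charge}

For density matrices, the entropy of a state minus that of the vacuum
equals the change in the vacuum modular energy minus the relative
entropy. In quantum field theory this identity serves as the definition
of the entropy difference (cf. \cite{Ca}). In our case the modular
energy does not change, by (\ref{bw}) and Lemma \ref{vac}. The vacuum
entropy of a segment of length $L$ is $\frac c3\ln L$ up to a cutoff
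dependent constant (cf. \cite{CC}). This leads to the following
definition, which extends the regularized entropy of \cite{LX2} and
\cite{X2}.

\begin{definition}\label{ceff}
Suppose that $c_+=c_-=c$ and that $\pi$ has finite entropy. The segment
$(\ell_0,\ell)$ at time zero has the double cone
$(\ell_0,\ell)\times(-\ell,-\ell_0)$, and its regularized entropy is
\[
S_{\rm reg}(\ell_0,\ell):=\frac c3\ln(\ell-\ell_0)-D(s),\qquad
s=\frac{(\ell-\ell_0)^2}{4\ell_0\ell}.
\]
The effective central charge is defined by
$\frac{c+\ceff}{6}=\liminf_{\ell\to\infty}S_{\rm reg}(\ell_0,\ell)/\ln\ell$.
Equivalently,
\[
\ceff=c-6\limsup_{s\to\infty}\frac{D(s)}{\ln s}.
\]
\end{definition}

For an interface we write $D_i$ and $\ceff^{(i)}$ for the quantities
attached to $\F_i$, and $D$ for the relative entropy on
$\F_1\otimes\F_2$. Let $\MI_{12}(s)$ be the mutual information of
$\F_1(O)$ and $\F_2(O)$ in the state $\om$. Before folding, these are
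the algebras of a double cone and of its mirror image. By (3) of Th.
\ref{ent},
\begin{equation}\label{sum}
D=\MI_{12}+D_1+D_2 .
\end{equation}

\subsection{Local energy bounds}

The first lemma restates the bound of \cite{BC}, \cite{Wa} and \cite{CF}
in terms of bounded operators. This will let us carry it from the vacuum
representation to $\pi$.

\begin{lemma}\label{dual}
Let $M_2\subset M_1$ have a common cyclic and separating unit vector,
with states $\phi_i$ and modular operators $\Delta_i$. Let $\cal Z$ be
the set of self-adjoint $Z\in M_1$ such that
\[
\lan\xi,Z\xi\ran\leq\lan\xi,(\ln\Delta_2-\ln\Delta_1)\xi\ran
\]
for all $\xi$ in the domains of both logarithms. Then every normal state
$\psi$ on $M_1$ satisfies
\[
S(\psi,\phi_1)\leq S(\psi|_{M_2},\phi_2)+\sup_{Z\in\cal Z}\psi(Z).
\]
\end{lemma}

\begin{proof}
Let $q_1\in M_1$ be such that $\chi_1:=\phi_1^{q_1}$ is comparable to
$\phi_1$. Its restriction $\chi_2$ to $M_2$ is comparable to $\phi_2$,
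so $\chi_2=\phi_2^{q_2}$ with $q_2\in M_2$. The quadratic form of
$\Delta_{\chi_2}$ is a restriction of that of $\Delta_{\chi_1}$. Hence
$(\Delta_{\chi_2}+t)^{-1}\leq(\Delta_{\chi_1}+t)^{-1}$ for $t>0$. From
$\ln\lambda=\int_0^\infty(\frac1{1+t}-\frac1{\lambda+t})\,dt$ and (1) of
Th. \ref{pert} we get
\[
\lan\xi,(\ln\Delta_1+q_1)\xi\ran\leq\lan\xi,(\ln\Delta_2+q_2)\xi\ran
\]
on the common domain. So $Z:=q_1-q_2$ lies in $\cal Z$. As
$\chi_1(1)=\chi_2(1)$,
\[
\psi(q_1)-\ln\chi_1(1)=\psi(q_2)-\ln\chi_2(1)+\psi(Z)
\leq S(\psi|_{M_2},\phi_2)+\psi(Z).
\]
Now take the supremum over $q_1$.
\end{proof}

Let $I=(x,d)$ and $p(u):=(d-u)^2$. The operator $T_+(p)$ is conjugate to
the generator of translations, so it is positive. By a \emph{cutoff} for
$I$ we mean a real function $h\in C_c^\infty(\R)$ with $h(u)=d-u$ near
$\bar I$. By letting $h$ return to zero slowly on both sides we see that
\begin{equation}\label{inf}
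\inf_h\int h'(u)^2du=d-x .
\end{equation}
For $Z=0$ the next lemma is the quantum energy inequality of \cite{FH},
whose proof we adapt.

\begin{lemma}\label{local}
Let $Z=Z^*\in\F(I\times J)$ satisfy
$\lan\xi,Z\xi\ran\leq\lan\xi,T_+(p)\xi\ran$ for all $\xi\in\D$. Then for
every cutoff $h$ for $I$,
\begin{equation}\label{qei}
T_+(h^2)+\frac{c_+}{12\pi}\int h'^2\,du-Z\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
In the projective coordinate $w=1/(d-u)$ we have
$p\,\partial_u=\partial_w$ and $I=(w_0,\infty)$. Also
$h^2\partial_u=H^2\partial_w$, where $H(w):=h(u)/(d-u)$. The function
$H$ is smooth and vanishes near $w=0$, and $H-1$ has compact support in
$(-\infty,w_0)$. Since $h^2/(d-u)$ is smooth with compact support,
\[
\int H'(w)^2dw=\int\Big(h'^2+\Big(\frac{h^2}{d-u}\Big)'\Big)du=\int h'^2du .
\]

Call a smooth function $G>0$ admissible if $G-1$ has compact support in
$(-\infty,w_0)$ and $\int(G^{-2}-1)\,dw=0$. Then $G^{-2}=\gamma'$ for a
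diffeomorphism $\gamma$ with compact support in $(-\infty,w_0)$, and
$\gamma_*(G^2\partial_w)=\partial_w$. By property {\bf B}, $U_+(\gamma)$
commutes with $Z$. We apply the hypothesis to $U_+(\gamma)\xi$, where
$\xi\in\D$ is a unit vector. Using (\ref{schw}) and
$\int GG''=-\int G'^2$ we obtain
\begin{equation}\label{adm}
\lan\xi,Z\xi\ran\leq\lan\xi,T_+(G^2\partial_w)\xi\ran
+\frac{c_+}{12\pi}\int G'^2dw .
\end{equation}

Put $G_\e:=((H^2+\e)/(1+\e))^{1/2}$. Then $|G_\e'|\leq|H'|$, and
$m_\e:=\int(G_\e^{-2}-1)\,dw$ is positive for small $\e$ because $H$
vanishes on an interval. Fix a nonzero smooth $\beta\geq0$ supported in
$(-2,-1)$. For $\delta>0$ put
\[
G(w):=G_\e(w)+\delta\beta(w/L),\qquad
L:=m_\e\Big/\int\big(1-(1+\delta\beta)^{-2}\big)dw .
\]
As $\delta\to0$ we have $L\to\infty$. So for small $\delta$ the supports
of $G_\e-1$ and $\beta(\cdot/L)$ are disjoint, $G$ is admissible, and
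$\int G'^2\leq\int H'^2+\delta^2L^{-1}\int\beta'^2$.

Let $\delta\to0$ and then $\e\to0$. The vector field $G^2\partial_w$
tends to $H^2\partial_w$ uniformly on $S^1$, so (\ref{adm}) gives
(\ref{qei}) on $\D$. This suffices, since $\D$ is a core for $T_+(h^2)$.
\end{proof}

In particular $T_\inc(h^2)$ is bounded below. We write
$\lan\eta,T_\inc(h^2)\eta\ran$ for its closed quadratic form. For the
rest of this section $\H_-$ and $W_-$ refer to $\Vir_-$. The next lemma
computes the incoming energy of states created by the outgoing Virasoro
net. It is a form of the universality of energy reflection found in
\cite{MPR}.

\begin{lemma}\label{energy}
Let $f=h^2$, where $h$ is a cutoff. For $\xi\in\H_-\cap\D$ the vector
$W_-\xi$ lies in the form domain of $T_\inc(f)$, and
\[
\lan W_-\xi,T_\inc(f)W_-\xi\ran=\frac{r}{c_-}\lan\xi,T_-(f)\xi\ran .
\]
In particular $r$ is real.
\end{lemma}

\begin{proof}
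Choose intervals $J_0<I_0$ with $f$ supported in $I_0$, and let
$Y\in\Vir_-(J_0)$. Then $Y$ commutes with $T_-(f)$ by locality. It also
commutes with $T_+(f)$, and both are affiliated with
$\F(I_0\times J_0)$, so $\pi_-(Y)$ commutes with $T_\inc(f)$. By
(\ref{refl}),
\begin{align*}
\lan\pi_-(Y)\Om,T_\inc(f)\pi_-(Y)\Om\ran
&=\lan W_-Y^*Y\Om_0,T_\inc(f)\Om\ran\\
&=\frac r{c_-}\lan Y^*Y\Om_0,T_-(f)\Om_0\ran
=\frac r{c_-}\lan Y\Om_0,T_-(f)Y\Om_0\ran .
\end{align*}
So the formula holds on the subspace $\D_0:=\Vir_-(J_0)\Om_0\cap\D$.

We claim that $\D_0$ is dense in $\H_-\cap\D$ for the graph norm of
$L_0=L_0^-$. Take $J_1$ with $\bar J_1\subset J_0$ and
$Y\in\Vir_-(J_1)$. Averaging $Y$ over rotations against a smooth
probability density $\vartheta$ of small support shows that
$\hat\vartheta(L_0)Y\Om_0\in\D_0$. The operator $L_0\hat\vartheta(L_0)$
is bounded and $\Vir_-(J_1)\Om_0$ is dense in $\H_-$. Hence the graph
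closure of $\D_0$ contains $\hat\vartheta(L_0)\xi$. The claim follows on
letting $\vartheta$ tend to the Dirac measure.

Now let $\xi_n\in\D_0$ tend to $\xi$ in the graph norm. Since $T_-(f)$
is bounded relative to $L_0$, the formula applied to $\xi_n-\xi_m$ shows
that $W_-\xi_n$ is a Cauchy sequence in the form norm of $T_\inc(f)$.
The form is closed, so we may pass to the limit.
\end{proof}

\subsection{Squeezing the outgoing soliton}

Let $J=(a,b)<I=(x,d)$. We cannot apply $\pi$ to (\ref{qei}) if the
support of $h$ reaches $J$, because then no double cone in the
half-plane carries both $Z$ and $T_+(h^2)$. But (\ref{inf}) calls for
cutoffs of large support. The following construction removes this
obstacle.

Fix $m>1/(x-b)$, and let $\delta>0$ satisfy $x-2\delta-1/m>b$. Choose a
smooth convex function $G$ on $\R$ with $G=1$ on $[x-\delta,\infty)$ and
$G'=-m$ on $(-\infty,x-2\delta]$. Define $\sigma$ by
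\[
\sigma'=G^{-2},\qquad \sigma(u)=u\quad\text{for }u\geq x-\delta .
\]
We have $G\geq1$, and $G(u)\geq1+m(x-2\delta-u)$ for $u\leq x-2\delta$.
Hence $\sigma>x-2\delta-1/m>b$. Thus $\sigma$ maps the whole line onto a
half-line to the right of $J$, and it fixes $I$ pointwise.

On each bounded interval $\sigma$ agrees with some compactly supported
diffeomorphism $\tilde\sigma$, and the maps
$\pi_-\circ\Ad U_-(\tilde\sigma)$ fit together to a new soliton of
$\Vir_-$. On that interval the state of $\Om$ in the new soliton is the
state of the vector $\pi_-(U_-(\tilde\sigma))^*\Om$ in the old one. We
test (\ref{qei}) on these vectors.

\begin{proposition}\label{key}
We have $r\geq0$. If $J<I$ and $Z$ is as in Lemma \ref{local}, then
\[
\om(Z)\leq\frac1{12\pi}\Big(r\,\frac{(d-x)^2}{x-b}+c_+(d-x)\Big).
\]
\end{proposition}

\begin{proof}
Fix a cutoff $h$, supported in $\tilde I=(-N,N)$, and put
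$C_h:=\frac{c_+}{12\pi}\int h'^2$. Take $m,\delta,\sigma$ as above.
Choose a diffeomorphism $\tilde\sigma$ with compact support in
$(-\infty,x)$ which agrees with $\sigma$ on $[-N,\infty)$, and let
$\rho:=\tilde\sigma^{-1}$. Since $\sigma(-N)>b$, we have
$\rho J<\tilde I$. Put
\[
Z^\rho:=U_-(\rho)ZU_-(\rho)^*\in\F(I\times\rho J),\qquad
\eta:=\pi_-(U_-(\rho))\Om=W_-U_-(\rho)\Om_0 .
\]
We place $I\times\rho J$ inside two different double cones of the
half-plane.

The first is $\tilde I\times\rho J$. As $U_-(\rho)$ commutes with
$T_+(h^2)$, inequality (\ref{qei}) holds with $Z^\rho$ in place of $Z$.
The positive operator $T_+(h^2)+C_h-Z^\rho$ is affiliated with
$\F(\tilde I\times\rho J)$, on which $\pi$ is normal. Therefore
\[
\lan\eta,\pi(Z^\rho)\eta\ran\leq\lan\eta,T_\inc(h^2)\eta\ran+C_h .
\]

The second is $I\times\tilde J$, where $\tilde J<I$ contains $J$ and the
support of $\rho$. Its algebra contains both $Z$ and $U_-(\rho)$. Hence
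$\pi(Z^\rho)=\pi_-(U_-(\rho))\,\pi(Z)\,\pi_-(U_-(\rho))^*$, and the
left-hand side above equals $\om(Z)$.

By Lemma \ref{energy} and (\ref{schw}),
\[
\lan\eta,T_\inc(h^2)\eta\ran
=\frac r{c_-}\lan\Om_0,U_-(\tilde\sigma)T_-(h^2)U_-(\tilde\sigma)^*\Om_0\ran
=\frac{r}{12\pi}\int h^2\frac{G''}{G}\,du .
\]
The function $G''$ is nonnegative and has integral $m$. It is supported
in $[x-2\delta,x-\delta]$, where $1\leq G\leq1+m\delta$. So the last
integral tends to $m\,h(x)^2$ as $\delta\to0$, and we obtain
\[
\om(Z)\leq\frac{r\,m}{12\pi}(d-x)^2+C_h\qquad\text{for all }m>\frac1{x-b}.
\]
Taking $Z=0$ and $m\to\infty$ gives $r\geq0$. Letting $m\to1/(x-b)$ and
using (\ref{inf}) gives the inequality.
\end{proof}

\subsection{Entropy and reflected energy}

\begin{theorem}\label{main}
For every half-plane representation of a two-dimensional conformal net,
and all $0<s_2<s_1$,
\[
D(s_2)\leq D(s_1)\leq D(s_2)+\frac r6\ln\frac{s_1}{s_2}.
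\]
In particular, if $D$ is finite at one point then it is finite
everywhere, and $D(s)-\frac r6\ln s$ is nonincreasing.
\end{theorem}

\begin{proof}
The first inequality was noted after Def. \ref{half}. Let $J=(-1,0)$ and
$d>0$, and put
\[
x_i:=\frac{d}{1+s_i(d+1)},\qquad I_i:=(x_i,d).
\]
Then $s(I_i,J)=s_i$ and $I_2\subset I_1$. A direct computation gives
\[
k_{I_1}-k_{I_2}=\kappa\,p,\qquad\kappa:=\frac{x_2-x_1}{(d-x_1)(d-x_2)} .
\]
We apply Lemma \ref{dual} to $M_i=\F(I_i\times J)$ and $\psi=\om$. By
(\ref{bw}) we have $\ln\Delta_2-\ln\Delta_1=2\pi\kappa T_+(p)$ on $\D$.
So Prop. \ref{key} applies to $Z/2\pi\kappa$ for every $Z\in\cal Z$, and
\[
D(s_1)\leq D(s_2)+\frac{x_2-x_1}{6(d-x_2)}\Big(r\,\frac{d-x_1}{x_1}+c_+\Big).
\]
Let $d\to\infty$. Then $x_i\to1/s_i$ and the term with $c_+$ disappears:
\[
D(s_1)\leq D(s_2)+\frac r6\Big(\frac{s_1}{s_2}-1\Big).
\]
We use this along a geometric progression from $s_2$ to $s_1$ with $n$
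steps. Since $n((s_1/s_2)^{1/n}-1)\to\ln(s_1/s_2)$, the theorem follows.
\end{proof}

Together with (\ref{ri}) and $0\leq r_i\leq c_i$, this proves the
conjectured inequality.

\begin{corollary}\label{onesided}
If side $i$ of a conformal interface has finite entropy, then
\[
0\leq c_{LR}\leq\ceff^{(i)}\leq c_i .
\]
\end{corollary}

Suppose now that the interface has finite entropy as a representation of
$\F_1\otimes\F_2$, and put $c=c_1+c_2$. Here $r=c$. By Th. \ref{main}
the function
\[
\frac c6\ln s-D(s)=S_{\rm reg}(\ell_0,\ell)-\frac c6\ln2\ell_0-\frac c6\ln2\ell
\]
increases to a limit $2\ln\mathfrak g\in(-\infty,\infty]$. The number
$\ln\mathfrak g$ is the \emph{boundary entropy}, in the entropic
description of \cite{CC}. From (\ref{sum}), (\ref{ri}) and Th.
\ref{main} we get at once:

\begin{corollary}\label{twosided}
If a conformal interface has finite boundary entropy, then for $s\geq1$
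\[
\MI_{12}(s)\geq\frac{c_{LR}}3\ln s-2\ln\mathfrak g-D_1(1)-D_2(1).
\]
Hence $\ceff^{(12)}:=3\liminf_{s\to\infty}\MI_{12}(s)/\ln s$ satisfies
$c_{LR}\leq\ceff^{(12)}$.
\end{corollary}

\section{Rational nets and examples}

We call $\F$ \emph{rational} if it contains, with finite index, the
tensor product $\A_+\otimes\A_-$ of two completely rational chiral
subnets. Thus the $\om_0$-preserving expectations
$E:\F(I\times J)\to\A_+(I)\otimes\A_-(J)$ satisfy $\lambda E-\id\geq0$
for a fixed $\lambda$. An interface is not required to preserve any
symmetry beyond that of Def. \ref{interface}. For a half-plane
representation put $D^{\rm ch}(s):=\MI(\A_+(I):\A_-(J))$, computed in
the state $\om$. By Lemma \ref{vac} this equals $S(\om,\om_0)$ on the
subalgebra, so (2) of Th. \ref{ent} gives
\begin{equation}\label{ch}
0\leq D-D^{\rm ch}\leq\ln\lambda .
\end{equation}

\subsection{Existence of the effective central charge}

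\begin{lemma}\label{comp}
Let $J=(a,b)<I=(x,d)$, and let $\A_+$ be a chiral subnet of $\F$ or of a
tensor factor of $\F$. Suppose that $\A_+(I)\otimes R\subset\F(I\times J)$,
and that $\pi(R)$ commutes with $\pi_+(\A_+(K))$ whenever $J<K$. Then
\[
\MI(\A_+(I):R)\leq\MI_{\A_+}\Big(\frac{d-x}{x-b}\Big).
\]
The mirror statement holds for $\A_-(J)$, with $K<I$ and the ratio
$\frac{b-a}{x-b}$.
\end{lemma}

\begin{proof}
The map $\Phi(Y):=W_+^*\pi(Y)W_+$ on $R$ is normal, unital and
completely positive. Its range commutes with $\A_+((b,\infty))$, so by
Haag duality it lies in $\A_+((-\infty,b))$. For $X\in\A_+(I)$ we have
$\om(XY)=\om_0(X\Phi(Y))$. Now apply (1) of Th. \ref{ent} to
$\id\otimes\Phi$.
\end{proof}

\begin{proposition}\label{exist}
Every half-plane representation of a rational net has finite entropy,
and $D(s)/\ln s$ converges as $s\to\infty$. In particular Cor.
\ref{onesided} holds for every interface between rational nets.
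\end{proposition}

\begin{proof}
Finiteness follows from (\ref{ch}), Th. \ref{xu}, and Lemma \ref{comp}
with $R=\A_-(J)$.

Let $J=(-1,0)$ and use the coordinate $\ln(u/(u+1))$ on $(0,\infty)$. An
interval $I$ of length $t$ in this coordinate has $s(I,J)=e^t-1$. Put
$F(t):=D^{\rm ch}(e^t-1)$. Take intervals $I_1,I_2$ of lengths $t_1,t_2$
separated by a gap of length $1$, and write $X_i=\A_+(I_i)$,
$Y=\A_-(J)$. A M\"obius transformation carries $I_1,I_2$ into $(0,1)$
and $(e,\infty)$. So $\MI(X_1:X_2)\leq C:=\MI_{\A_+}(1/(e-1))$ by Lemma
\ref{vac}. By monotonicity and (\ref{three}),
\begin{align*}
F(t_1+t_2+1)+C&\geq\MI(X_1\otimes X_2:Y)+\MI(X_1:X_2)\\
&=\MI(X_1:X_2\otimes Y)+\MI(X_2:Y)\geq F(t_1)+F(t_2).
\end{align*}
Thus $F(t-1)-C$ is superadditive and bounded below on $(1,\infty)$. By
Fekete's lemma $F(t)/t$ converges, and we conclude by (\ref{ch}).
\end{proof}

\subsection{Interfaces of finite index}

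Consider an interface between rational nets $\F_1,\F_2$, and put
$\A_\pm:=\A_{1,\pm}\otimes\A_{2,\pm}$. Let $M$ be generated by the
$\pi_+(\A_+(K))$ with $\bar K\subset(0,\infty)$, and $N$ by the
$\pi_-(\A_-(K))$ with $\bar K\subset(-\infty,0)$. Then $N\subset M'$. We
say that the interface has \emph{finite index} if there is a normal
conditional expectation $E_0:M'\to N$ such that $\lambda_0E_0-\id$ is
completely positive for some $\lambda_0$.

\begin{theorem}\label{chain}
An interface of finite index between rational nets has finite boundary
entropy. The limit $\ceff^{(12)}=3\lim_{s\to\infty}\MI_{12}(s)/\ln s$
exists and equals $\frac12(\ceff^{(1)}+\ceff^{(2)})$, and
\[
0\leq c_{LR}\leq\ceff^{(12)}\leq\min(c_1,c_2).
\]
\end{theorem}

\begin{proof}
Let $I=(1,1+s)$ and $J_n=(-n,-1/n)$, so that $s(I,J_n)$ increases to
$s$. Let $P\subset\pi_+(\A_+(I))$ be a finite dimensional subfactor.
Then $P\vee M'=P\otimes M'$, and we compute entropies on this algebra in
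the vector state $\om$ of $\Om$. Since $\pi_+(\A_+(J_n))\subset M'$, Th.
\ref{ent} gives
\begin{align*}
\MI(P:\pi_+(\A_+(J_n)))&\leq\MI(P:M')
\leq S\big(\om,\om|_P\otimes(\om|_N\circ E_0)\big)\\
&\leq\MI(P:N)+\ln\lambda_0\\
&=\lim_k\MI(P:\pi_-(\A_-(J_k)))+\ln\lambda_0\leq D(s)+\ln\lambda_0 .
\end{align*}
Choose $n$ with $s(I,J_n)\geq s/2$, and let $P$ increase to
$\pi_+(\A_+(I))$. By Lemma \ref{vac} we get
$D(s)\geq\MI_{\A_+}(s/2)-\ln\lambda_0$. With Th. \ref{xu}, Prop.
\ref{exist} and Th. \ref{main} this gives
$D(s)=\frac{c_1+c_2}6\ln s+O(1)$, so the boundary entropy is finite. The
statements about the limit follow from (\ref{sum}) and Prop.
\ref{exist}, and the first two inequalities from Cor. \ref{onesided}.

For the last inequality take $I=(1,\ell)$ and $J=(-\ell,-1)$. Put
$X=\A_{1,+}(I)$, $Y=\A_{1,-}(J)$ and $R=\A_{2,+}(I)\otimes\A_{2,-}(J)$.
Equation (\ref{sum}) also holds for the chiral subalgebras, so
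(\ref{ch}) gives $\MI_{12}(s)=\MI(X\otimes Y:R)+O(1)$. By
(\ref{three}), Lemma \ref{comp} and Th. \ref{xu},
\[
\MI(X\otimes Y:R)\leq\MI(X:Y\otimes R)+\MI(Y:R)\leq\frac{c_1}3\ln\ell+O(1).
\]
As $\ln s=\ln\ell+O(1)$, we get $\ceff^{(12)}\leq c_1$. The same
argument applies to $c_2$.
\end{proof}

\subsection{Examples from automorphisms}

Let $\A_+$ and $\A_-$ be conformal nets embedded as M\"obius covariant
subnets of a conformal net $\C$. By the split property,
$X\otimes Y\mapsto XY$ is a half-plane representation of
$\A_+\otimes\A_-$ on the vacuum space of $\C$. It has finite entropy by
Th. \ref{xu}. So Th. \ref{main} bounds the correlations between two
subnets by the inner product of their conformal vectors.

\begin{corollary}
The vacuum mutual information of $\A_+(I)$ and $\A_-(J)$, minus
$\frac13\lan\nu_-,\nu_+\ran\ln s$, is a nonincreasing function of
$s=s(I,J)$.
\end{corollary}

Next let $\A_1\otimes\A_2\subset\C$ be a finite index inclusion of
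completely rational nets with the same conformal vector $\nu^1+\nu^2$.
Let $\tau$ be an automorphism of $\C$ which fixes the vacuum and this
vector. Then $X\otimes Y\mapsto X\tau(Y)$ is an interface of finite
index between the nets $\F_i=\A_i\otimes\A_i$, and
$c_{LR}=2\lan\tau\nu^2,\nu^1\ran$.

For instance, take $Spin(n)_1\times Spin(n)_1\subset Spin(2n)_1$ with
$n\geq5$, and let $\tau$ rotate the two copies of $\R^n$ into each other
by an angle $\theta$. Then $c_1=c_2=n/2$ and
$c_{LR}=\frac n2\sin^2\theta$, so all values of $c_{LR}$ between $0$ and
$n/2$ occur.

Finally take $\A_1=\A_2={\cal P}\otimes{\cal Q}$ and
$\C=\A_1\otimes\A_2$, and let $\tau$ exchange the two copies of
$\cal Q$. Then $c_{LR}=c_{\cal Q}$ and $D_1=D_2=\MI_{\cal P}$. By Th.
\ref{xu},
\[
\ceff^{(1)}=\ceff^{(2)}=\ceff^{(12)}=c_{\cal Q}=c_{LR}.
\]
Hence the constant $r/6$ in Th. \ref{main} cannot be improved.

\end{document}
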